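# Acousto-electric Inverse Source Problem in an Unknown Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the acoustically modulated boundary voltages of one unknown current determine both the current and the conductivity, up to a common constant. No current is injected. In dimension $n\ge3$, for smooth scalar conductivities, this holds with data on any open part of the boundary, for every compactly supported $L^2$ current whose unmodulated voltage is not constant there. For generic smooth currents, finitely many point electrodes suffice (228 when $n=3$). The conductivity may then be anisotropic, there is no ambiguity under changes of variables, and interior stability is Hölder with every exponent below one. An example shows that the condition on the unmodulated voltage cannot be dropped.

## 1. Introduction

Locating the electrical activity of the brain or heart from surface voltages meets two obstacles. Different currents produce the same voltage, and the conductivity of the tissue is not known. Modulation by ultrasound [15] addresses the first. Li, Schotland, Yang and Zhong [11] proved that modulated voltages determine the current with Lipschitz stability, and they later treated Maxwell's equations [12]. Their reconstruction takes the medium as given. The experiment yields internal functionals $H_j=A\cdot\nabla v_j$, where $A$ is a vector field built from the source and $v_j$ is the lead field of a pair of electrodes. If the conductivity is known, then so are the $v_j$, and $A$ follows by linear algebra. If it is not, both factors are unknown.

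The conductivity could be sought in a separate experiment with injected currents. Calderón's problem has a unique solution for smooth scalar conductivities [18] and, by recent work, for smooth tensors up to a change of variables [16, 6]. It is, however, severely ill-posed. Stable reconstructions are known from internal solutions [5], current densities [4] and power densities [13], but none of these data involves an unknown source. Passive recovery of a medium has been obtained from electromagnetic data under structural assumptions [8], and from correlations of random sources [14]. We know of no uniqueness result for the problem of [11] with unknown conductivity.

Here we show that the experiment of [11] removes the second obstacle as well. There are two main results.

* **Arbitrary currents (Theorem 12).** If the unmodulated voltage is not constant, the data on any open part of the boundary determine the full Neumann-to-Dirichlet map up to a constant. Hence they determine a smooth scalar conductivity and an $L^2$ current up to a common constant. For smooth tensors we identify the exact ambiguity.
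* **Finitely many electrodes (Theorem 9 and Corollary 10).** For every smooth conductivity tensor and an open dense set of smooth currents, almost every placement of a fixed number of electrodes determines both. The stability estimate has any Hölder exponent below one. Up to two scale factors, it requires no knowledge of the electrode positions or of the medium outside the scanned region.

The proof eliminates the lead fields by taking iterated commutators of the conductivity operator with $A\cdot\nabla$. What remains is an overdetermined system for the coefficients, which is rigid wherever the flow of $A$ has shear. The insulating boundary forces shear to be present, because it forces the potential to have a critical point.

Section 2 recalls the model and the internal functional. Section 3 contains the uniqueness and stability theorems. Section 4 gives the counterexample, and Section 5 discusses what remains open.

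## 2. Acousto-electric effect

We use the model of [11], allowing anisotropy, under the following assumptions.

* **(A-1)** $\Omega\subset\mathbb R^n$, $n\ge3$, is a bounded domain with smooth connected boundary, and $\Gamma\subset\partial\Omega$ is open and nonempty.
* **(A-2)** The conductivity $\sigma$ is a bounded measurable, uniformly positive, real symmetric matrix. It is smooth near and up to $\partial\Omega$.
* **(A-3)** The current $J\in L^2(\Omega)^n$ has compact support, and the elasto-electric constant satisfies $\beta\in\mathbb R\setminus\{0,1\}$.

None of $\sigma,J,\beta$ is known. We write $L=\nabla\cdot\sigma\nabla$. A *collar* is a set $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}$ with $t$ small.

Under an acoustic wave $p=\cos(\mathbf k\cdot x+\varphi)$ of small amplitude $\epsilon$, the potential solves
$$\nabla\cdot(1+\epsilon\beta p)\sigma\nabla u_\epsilon=\nabla\cdot(1+\epsilon p)J\ \text{ in }\Omega,\qquad \nu\cdot\sigma\nabla u_\epsilon=0\ \text{ on }\partial\Omega .$$
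Write $u_\epsilon=u+\epsilon u_p+O(\epsilon^2)$. Then $Lu=\nabla\cdot J$, and for $\psi\in H^1(\Omega)$,
$$\int_\Omega\sigma\nabla u_p\cdot\nabla\psi=-\int_\Omega p\,A\cdot\nabla\psi,\qquad A:=\beta\sigma\nabla u-J. \tag{1}$$
The *data* on a subset of $\partial\Omega$ are the restrictions to it of $u$ and of all the $u_p$, modulo constants.

Let $G$ be the symmetric Neumann function, normalized to have constant conormal derivative. The *lead field* of electrodes $y,y'\in\partial\Omega$ is $v=G(\cdot,y)-G(\cdot,y')$. It solves $Lv=0$, and (1) gives
$$u_p(y)-u_p(y')=-\int_\Omega p\,H,\qquad H:=A\cdot\nabla v\in L^1(\Omega).$$
As in [11], Fourier inversion recovers $H$. For smooth $g$ of mean zero on $\partial\Omega$, let $v_g$ solve $Lv_g=0$, $\nu\cdot\sigma\nabla v_g=g$. By superposition, the data on $\Gamma$ determine $A\cdot\nabla v_g$ when $\operatorname{supp}g\subset\Gamma$.

**Remark 1.** Multiplying $(\sigma,J)$ by $c>0$ does not change the data. For $p\equiv1$ we have $u_p=(1-\beta)u$, so the data determine $\beta$ whenever the measured values of $u$ are not all equal. By (1) with $p\equiv 1$, the triple $(\sigma,\beta,A)$ determines $\nabla u$, and hence $J$.

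A function is *flat* at a point if it vanishes there with all its derivatives. We use unique continuation in the following form.

**(UC)** Let $Lw=0$ on a connected open set where $\sigma$ is smooth. If $w$ is flat at a point, then $w=0$. The same holds if $w|_{\partial\Omega}$ is flat at a boundary point near which $\nu\cdot\sigma\nabla w=0$.

The first assertion holds for Lipschitz coefficients [3]. For the second, the equation makes $w$ itself flat, and one reflects evenly in boundary normal coordinates.

## 3. Inverse Problem

### 3.1. Two hypotheses

Where the coefficients are smooth, put
$$X=A\cdot\nabla,\qquad q=\sigma\xi\cdot\xi,\qquad s=A\cdot\xi,\qquad Df=\nabla_\xi q\cdot\nabla_xf-\nabla_xq\cdot\nabla_\xi f .$$
Symbols are formed by replacing $\partial_j$ with $\xi_j$. If an operator $F$ has principal symbol $f$, then $[L,F]$ has principal symbol $Df$. Set
$$d=\binom{n+2}{2},\quad \kappa=d+4,\quad R=\binom{n+\kappa}{n}-\binom{n+\kappa-2}{n},\quad N=n+R-1 .$$
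For $n=3$ this gives $N+1=228$.

Let $\mathcal J_x$ be the space of polynomials $v$ of degree at most $\kappa$ such that the derivatives of $Lv$ of order at most $\kappa-2$ vanish at $x$. The constant-coefficient operator $q(x,\partial)$ maps the homogeneous polynomials of degree $r$ onto those of degree $r-2$, so these conditions can be solved degree by degree. Thus the $\mathcal J_x$ form a smooth vector bundle of rank $R$. Moreover, each homogeneous $Y$ of degree at most $\kappa$ with $q(x,\partial)Y=0$ is the leading Taylor term at $x$ of an element of $\mathcal J_x$ of norm at most $C|Y|$.

**Hypothesis 2.** At every point $x$ under consideration, the Taylor polynomials of $v_0=1$ and of the solutions $v_1,\dots,v_N$ span $\mathcal J_x$.

The next proposition verifies this by a dimension count of Whitney type; compare [1].

**Proposition 3.** *Let $\sigma$ be smooth on a connected open set $\Omega'\subset\Omega$ that contains a collar.*

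*(a) Let $x_1\neq x_2$ lie in $\Omega'$. If $a_1\cdot\nabla v(x_1)+a_2\cdot\nabla v(x_2)=0$ for all lead fields $v$ with electrodes in $\Gamma$, then $a_1=a_2=0$.*

*(b) For almost every $(y_0,\dots,y_N)\in\Gamma^{N+1}$, the lead fields $v_j=G(\cdot,y_j)-G(\cdot,y_0)$, $1\le j\le N$, satisfy Hypothesis 2 throughout $\Omega'$.*

*Proof.* Let $T$ be a distribution with finite support in $\Omega'$ and $T1=0$. Then $w(y)=T(G(\cdot,y))$ satisfies $Lw=-T$ and has zero conormal derivative. Suppose that $(w-c)|_{\partial\Omega}$ is flat at some point, for a constant $c$. By (UC), $w-c$ has finite support in $\Omega'$. Since $T=-L(w-c)$, its order is two less than that of $T$. Hence $T=0$ if $T$ has order at most one, which proves (a). If $T$ is supported at $x$ and has order at most $\kappa$, it follows that $T$ annihilates $\mathcal J_x$.

For (b), consider triples $\tau=(x,T,c)$, where $x\in\Omega'$, $c\in\mathbb R$, and $T$ is a unit functional on $\mathcal J_x$ with $T1=0$. They form a manifold of dimension $n+(R-2)+1=N$. By the first paragraph, the smooth function $F(\tau,y)=T(G(\cdot,y))-c$ is nowhere flat in $y\in\Gamma$.

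If Hypothesis 2 fails somewhere, then $F(\tau,y_j)=0$ for some $\tau$ and all $0\le j\le N$. In local coordinates there are then multi-indices $\gamma_j$ with
$$\partial_y^{\gamma_j}F(\tau,y_j)=0,\qquad \nabla_y\partial_y^{\gamma_j}F(\tau,y_j)\ne0 .$$
So $(\tau,y_0,\dots,y_N)$ lies on one of countably many submanifolds of codimension $N+1$. Their dimension is less than that of $\Gamma^{N+1}$, so their projections to $\Gamma^{N+1}$ have measure zero. ∎

The second hypothesis concerns $A$. With $\xi^\perp=|A|^2\xi-(A\cdot\xi)A$, define the *shear*
$$S(x)=\iint_{|\xi|=|\eta|=1}\big(Ds(\xi^\perp)\,q(\eta^\perp)-Ds(\eta^\perp)\,q(\xi^\perp)\big)^2\,d\xi\,d\eta .$$
This is a smooth function. It vanishes exactly where $A=0$ or where the quadratic form $Ds$ is a multiple of $q$ on the hyperplane $A^\perp$. The latter is the classical condition that the flow of $A$ be transversally conformal.

**Hypothesis 4.** The shear $S$ is not flat at any zero of $A$ in the set under consideration.

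Since $S\le C|A|^2$, this implies that $A$ is nowhere flat.

**Proposition 5.** *(a) Suppose that $u|_{\partial\Omega}$ is not constant. Then Hypothesis 4 holds on the closure of every sufficiently thin collar, and $S$ does not vanish identically on any collar.*

*(b) Let $\sigma\in C^\infty(\overline\Omega)$. The currents for which Hypothesis 4 holds on $\overline\Omega$ form an open dense subset of $C_c^\infty(\Omega)^n$ in the $C^\infty(\overline\Omega)$ topology.*

*Proof.* Let $A_0$ be the leading Taylor term of $A$ at a zero $x_*$. Let $S_0$ be the shear of $A_0$ for the constant conductivity $\sigma(x_*)$. Then $S$ equals $S_0$ plus terms of higher order at $x_*$. So $S$ is not flat there if $S_0\not\equiv0$.

(a) Near the boundary, $A=\beta\sigma\nabla u$ and $Lu=0$. After a linear change of variables, $\sigma(x_*)=I$. By (UC), $A_0=\nabla U$ for a nonzero homogeneous harmonic polynomial $U$ of degree $k\ge2$. For this field $Ds=2\nabla^2U(\xi,\xi)$. If $S_0\equiv0$, the regular level sets of $U$ are therefore totally umbilic.

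Changing sign if necessary, assume that $U$ takes the value $1$. This is a regular value by Euler's identity. Since $n\ge3$, a component of $\{U=1\}$ is a whole sphere or hyperplane. A sphere contradicts the maximum principle. A hyperplane forces $U$ to be the $k$th power of a real linear form, which is not harmonic. Thus Hypothesis 4 holds.

At a maximum point of $u|_{\partial\Omega}$ the Neumann condition gives $A=0$. So $S$ is not flat there, which proves the last assertion.

(b) By compactness, the hypothesis says that $|A|^2+\sum_{|\gamma|\le m}|\partial^\gamma S|^2>0$ for some $m$. This is an open condition.

For density, note that $u(y)-u(y')=\int J\cdot\nabla v$. We may therefore first perturb $J$ so that $u|_{\partial\Omega}$ is not constant. Fix a closed collar $\mathcal C$ as in (a), and $\chi\in C_c^\infty(\Omega)$ equal to $1$ off $\mathcal C$. For $b\in\mathbb R^n$ and a traceless matrix $B$, write $b+Bx=\nabla\cdot\Psi$, with $\Psi$ skew-symmetric and linear in $(b,B)$. Adding $\nabla\cdot(\chi\Psi)$ to $J$ leaves $u$ unchanged and replaces $A$ by $A-b-Bx$ off $\mathcal C$. For small $(b,B)$ the hypothesis persists on $\mathcal C$.

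Let $\Pi_x(M)$ be the integral over the unit ball of the shear of the linear field $y\mapsto My$, for the conductivity $\sigma(x)$. This is a homogeneous polynomial in $M$. By the case $k=2$ above, it is not identically zero on traceless matrices. By Fubini's theorem, $\{(x,B):\Pi_x(\nabla A(x)-B)=0\}$ is a null set. So is its image under the smooth map $(x,B)\mapsto(A(x)-Bx,B)$. Every small $(b,B)$ outside this image gives a current that satisfies Hypothesis 4. ∎

### 3.2. Elimination of the lead fields

Let $\omega\subset\mathbb R^n$ be a bounded smooth domain, and let $K\subset\omega$ be compact, possibly empty. A *configuration* is a tuple $(\sigma,A,v_1,\dots,v_N)$, smooth on $\overline\omega$, with $\sigma$ positive definite, $\nabla\cdot\sigma\nabla v_j=0$ in $\omega$, and
$$\nabla\cdot A=0,\qquad \operatorname{curl}(\sigma^{-1}A)=0\qquad\text{in }\omega\setminus K. \tag{2}$$
Here curl is the exterior derivative. The field in (1) satisfies (2) away from $\operatorname{supp}J$. For two configurations put
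$$H_j=A\cdot\nabla v_j,\qquad \tilde H_j=\tilde A\cdot\nabla\tilde v_j,\qquad\delta=\sum_{j=1}^N\|\tilde H_j-H_j\|_{L^2(\omega)} .$$

**Theorem 6.** *Fix a configuration that satisfies Hypotheses 2 and 4 on $\overline\omega$, with $S(x_0)\ne0$ at some $x_0\in\omega$. For each $\theta\in(0,1)$ there is $m_0$, and for each $M$ there is $C$, with the following property. For every configuration $(\tilde\sigma,\tilde A,\tilde v_j)$ of $C^{m_0}$ norm at most $M$, with $\tilde\sigma\ge M^{-1}I$, there are constants $a,b$ with $a,|b|\in[C^{-1},C]$ and*
$$\|a\tilde\sigma-\sigma\|_{L^\infty(\omega)}+\|b\tilde A-A\|_{L^\infty(\omega)}\le C\delta^\theta .$$

The second configuration need not be close to the first or satisfy either hypothesis. We prepare the proof with a normalization, some notation and two lemmas.

We may assume that $\delta$ is small, since otherwise $a=b=1$ will do. Hypothesis 2 gives
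$$|A|\le C\max_j|H_j|\le C|\tilde A|+C\max_j\|\tilde H_j-H_j\|_\infty . \tag{3}$$
By interpolation the last term is small, so $|\tilde A(x_0)|\ge C^{-1}$. Replace $(\tilde\sigma,\tilde A,\tilde v_j)$ by $(a\tilde\sigma,b\tilde A,\tilde v_j/b)$, which preserves $\tilde H_j$, so that
$$\operatorname{tr}(\sigma^{-1}\tilde\sigma)=n,\qquad|\tilde A|=|A|,\qquad \tilde A\cdot A\ge0\qquad\text{at }x_0. \tag{4}$$
Set $\tilde v_0=1$ and
$$\Delta_m=\delta+\|\tilde\sigma-\sigma\|_{C^m}+\|\tilde A-A\|_{C^m}+\sum_j\|\tilde H_j-H_j\|_{C^m}.$$

The letter $\varepsilon$ denotes any quantity $C\delta^\mu\Delta_m^{1-\mu}$ with $0<\mu<1$. The indices $\mu,m$ do not depend on the second configuration. The constant $C$ depends on it only through bounds for finitely many derivatives and for $\tilde\sigma^{-1}$.

A function $F$ is *controlled* if, for every $r$, we have $\|F\|_{C^r}\le C\Delta_m$ for some $m$. It is *negligible*, written $F\approx0$, if $\|F\|_{C^r}\le\varepsilon$ for every $r$. A smooth expression in $\tilde\sigma,\tilde A$ and their derivatives is controlled if it vanishes for $(\tilde\sigma,\tilde A)=(\sigma,A)$. By interpolation, a controlled function of $L^2$ norm at most $\varepsilon$ is negligible. In particular $\tilde H_j\approx H_j$. When $\delta=0$, the sign $\approx$ is simply equality.

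A *cell* is either $\omega$ or its intersection with a small ball centered in $\overline\omega$.

**Lemma 7.** *Let $\rho$ be a fixed smooth function that is nowhere flat on the closure of a cell. If $F$ is controlled and $|\rho F|\le\varepsilon$ on the cell, then $F\approx0$ there.*

*Proof.* By compactness, $\sum_{|\gamma|\le l}|\partial^\gamma\rho|\ge c$ for some $l$. A cell satisfies a uniform cone condition. By Taylor's formula and the equivalence of norms on polynomials, within distance $t\le t_0$ of any of its points there is another at which $|\rho|\ge ct^l$. Hence
$$|F|\le C\big(t^{-l}\delta^\mu\Delta_m^{1-\mu}+t\Delta_m\big).$$
Take $t=t_0(\delta/\Delta_m)^{\mu/(l+1)}$, or let $t\to0$ if $\delta=0$. ∎

For a homogeneous polynomial $E(\xi)$, let $[E]$ be its projection onto the orthogonal complement of the multiples of $q(x,\cdot)$, for the inner product $E(\partial)E'$. This complement is the kernel of $q(x,\partial)$, and the projection is smooth in $x$. A positive definite quadratic form in at least two variables is irreducible over $\mathbb R$. By unique factorization and compactness, for fixed degrees,
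$$|[EE']|\ge c\,|[E]|\,|[E']| . \tag{5}$$
The same inequality holds, uniformly, for polynomials on a hyperplane.

For differential operators $P$ and $Q$ of orders one and two, put
$$B_k=\sum_{i=1}^k(-1)^i\binom ki P^{k-i}QP^{i-1}.$$

**Lemma 8.** *Let $P,Q$ have coefficients bounded in each $C^r$ by a constant $C$ as above, and let the principal symbol $\ell$ of $P$ satisfy $|A|\le C|\ell|+\varepsilon$. Suppose that there are functions $w_j$ and differential operators $F_1,F_2$ with*
$$Pw_j\approx F_1v_j,\qquad Qw_j\approx F_2v_j\qquad(0\le j\le N).$$
*Fix $k_0\in\{0,1,2\}$. Suppose that for $2\le k\le d+2$ the operator $B_kF_1+P^kF_2$ agrees, on solutions of $Lv=0$, with an operator $T_k$ of order $k+k_0$ that has controlled coefficients and principal symbol $\ell^{k-2}E$. Then $[E]\approx0$ on $\omega$.*

*Proof.* The operator $B_kP+P^kQ$ is the $k$-fold commutator $[P,[P,\dots[P,Q]\dots]]$, so its order is at most two. At a point $x$, such operators form a space of dimension $d$. Hence there is a unit vector $(c_2,\dots,c_{d+2})$, depending on $x$, such that $\sum_kc_k(B_kP+P^kQ)w(x)=0$ for all $w$. Taking $w=w_j$ gives
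$$\Big|\sum_kc_k\,T_kv_j(x)\Big|\le\varepsilon\qquad(0\le j\le N). \tag{6}$$
The $c_k$ will not be differentiated.

Given $t\in(0,1]$, choose $k$ to maximize $|c_k|t^{-k}$. Then $|c_k|\ge ct^d$, and $|c_i|\le t|c_k|$ for $i>k$. Suppose $[\ell^{k-2}E]\neq 0$ at $x$, and let $Y$ be this polynomial divided by its norm. Its degree is $k+k_0\le\kappa$. By Hypothesis 2, some combination $v$ of the $v_j$, with bounded coefficients, has leading Taylor term $Y$ at $x$. Then
$$T_iv(x)=0\ \ (i<k),\qquad T_kv(x)=|[\ell^{k-2}E]|,\qquad|T_iv(x)|\le C\Delta_m\ \ (i>k).$$
From (5) and (6) we get
$$|\ell|^d\,|[E]|\le C\,|[\ell^{k-2}E]|\le C\big(t^{-d}\varepsilon+t\Delta_m\big),$$
which also holds if $[\ell^{k-2}E]=0$. Choosing $t$ as in Lemma 7 gives $|\ell|^d|[E]|\le\varepsilon$, and so $|A|^{2d}|[E]|\le\varepsilon$. Since $E$ is the symbol of $T_2$, it is controlled, and Lemma 7 applies. ∎

*Proof of Theorem 6.* We apply Lemma 8 three times. By Hypothesis 4, $\overline\omega$ is covered by finitely many small balls whose cells are of two kinds. On the closure of a cell of the *first kind*, $S$ is nowhere flat. On the closure of a cell of the *second kind*, $A\ne0$. We include a cell of the first kind centered at $x_0$.

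*Step 1: the conformal class.* Take
$$w_j=\tilde v_j-v_j,\quad P=\tilde X,\quad Q=\tilde L,\quad F_1=X-\tilde X,\quad F_2=L-\tilde L,\quad k_0=2 .$$
The condition on $\ell$ is (3). The symbol of $B_k$ is $-\tilde s^{k-1}\tilde q$. So $T_k=B_kF_1+P^kF_2$ has symbol $\tilde s^{k-1}(\tilde sq-s\tilde q)$, and Lemma 8 gives $[\tilde ss\tilde q]\approx0$. By (3) and (5), $|A|^2|[\tilde q]|\le\varepsilon$. Since $[\tilde q]=[\tilde q-q]$ is controlled, Lemma 7 gives $[\tilde q]\approx0$. That is,
$$\tilde\sigma\approx z^2\sigma,\qquad z:=\big(\operatorname{tr}(\sigma^{-1}\tilde\sigma)/n\big)^{1/2}.$$
Here $z-1$ is controlled and $z(x_0)=1$. Put $V=Lz/z$. The Liouville identity $\nabla\cdot z^2\sigma\nabla\tilde v=z(L-V)(z\tilde v)$ shows that $(L-V)(z\tilde v_j)\approx0$.

*Step 2: the vector field.* Put $Z=A-\tilde A/z$ and $f=Z\cdot\xi$. We claim that $Z\approx0$. Take
$$w_j=z\tilde v_j-v_j,\quad P=\tilde X\circ z^{-1},\quad Q=L-V,\quad F_1=X-P,\quad F_2=V,\quad k_0=1 .$$
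On solutions of $Lv=0$, the operator $B_kF_1+P^kF_2$ equals
$$T_k=\sum_{i=1}^k(-1)^i\binom kiP^{k-i}\big([L,P^{i-1}F_1]-VP^{i-1}F_1\big)+P^kV . \tag{7}$$
It has controlled coefficients and order $k+1$. For $k\ge2$,
$$\sum_{i=1}^k(-1)^i\binom ki=-1,\qquad\sum_{i=1}^k(-1)^i\binom ki(i-1)=1 .$$
Hence the symbol of $T_k$ is
$$\sum_{i=1}^k(-1)^i\binom ki\ell^{k-i}D(\ell^{i-1}f)=\ell^{k-2}(fD\ell-\ell Df).$$
Since $\ell=s-f$, Lemma 8 yields
$$[fDs-sDf]\approx0 . \tag{8}$$
For exact data, (8) says that $f/s$ is a first integral of $D$ on the complex cone $q=0$. Fractional-linear integrals of geodesic flows, and the finite-type systems they satisfy, are studied in [10].

*On a cell of the first kind*, restrict (8) to $A^\perp$, where $s=0$. Inequality (5) on this hyperplane gives $S\,|A\wedge Z|\le\varepsilon$. So $A\wedge Z\approx0$ by Lemma 7.

To pass through the zeros of $A$, call a function on $\{A\neq0\}$ *weakly negligible* if it is a negligible function divided by a power of $|A|^2$. This class is closed under differentiation. By Lemma 7, its controlled members are negligible. Let $h_0=A\cdot Z/|A|^2$. Then $Z-h_0A$ is weakly negligible, and by (8) so is $[s^2Dh_0]$. Since $|A|^4\nabla h_0$ is controlled, (5) and Lemma 7 show that $\nabla h_0$ is weakly negligible.

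We may take the cells so small that some derivative $\partial^\gamma A_i$ has no zero on the closure. The function $h=\partial^\gamma Z_i/\partial^\gamma A_i$ is then controlled, and $h-h_0$ is weakly negligible by Leibniz's rule. Therefore
$$Z\approx hA,\qquad\nabla h\approx0 . \tag{9}$$

*On a cell of the second kind*, multiplication by $s$ modulo $q$ is injective by (5), and has a smooth left inverse. So (8) gives $[Df]\approx\mathcal MZ$ for a fixed smooth matrix $\mathcal M$. The map $Z\mapsto[Df]$ is the conformal Killing operator of the metric $\sigma^{-1}$. For $n\ge3$, Euclidean conformal Killing fields are polynomials of degree at most two. Thus the coefficient of $\nabla^3Z$ in $\nabla^2[Df]$ is injective, and
$$|\nabla^3Z|\le C\big(|Z|+|\nabla Z|+|\nabla^2Z|\big)+\varepsilon . \tag{10}$$

For both kinds of cell, if $Z\approx0$ near one point, then $Z\approx0$ on the cell. This follows from (9) for the first kind, and from (10) and Grönwall's inequality for the second. By (4), $|Z(x_0)|\le C|A\wedge Z|(x_0)\le\varepsilon$. So (9) gives $Z\approx0$ near $x_0$. Since $\omega$ is connected, $\tilde A\approx zA$ on $\omega$.

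*Step 3: an elliptic inequality for $z$.* Put $\alpha=Xz/z$. By Step 2,
$$(X-\alpha)(z\tilde v_j)=zX\tilde v_j\approx\tilde H_j .$$
Keep $w_j,Q,F_2$ as in Step 2, and take $P=X-\alpha$, $F_1=\alpha$ and $k_0=0$. Now (7) has order $k$, and its last term contributes to the principal symbol. The same computation gives
$$[\alpha Ds-sD\alpha+Vs^2]\approx0 . \tag{11}$$
Write $\mathcal O$ for terms bounded by $C(|\nabla z|+|\nabla^2z|)+\varepsilon$. We claim that $\nabla Lz=\mathcal O$ on $\omega$.

On a cell of the first kind, restricting (11) to $A^\perp$ gives $S|\alpha|\le\varepsilon$, so $\alpha\approx0$. Then (11), (5) and Lemma 7 give $V\approx0$, and hence $Lz\approx0$.

On a cell of the second kind, invert the multiplication by $s$ in (11). This gives $2\sigma\nabla\alpha-VA\approx\alpha\mathbf m$ for a fixed smooth vector field $\mathbf m$. After multiplication by $z$,
$$2\sigma\nabla(Xz)-(Lz)A\approx(Xz)\big(\mathbf m+2\sigma\nabla z/z\big).$$
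Taking the divergence gives $2LXz-XLz=\mathcal O$. Since $[L,X]z=\mathcal O$, we get $A\cdot\nabla Lz=\mathcal O$. Multiplying instead by $\sigma^{-1}$ and taking the curl gives $\nabla Lz\wedge\sigma^{-1}A=\mathcal O$. The claim now follows from the elementary inequality
$$|A|\,|\eta|\le C\big(|A\cdot\eta|+|\eta\wedge\sigma^{-1}A|\big). \tag{12}$$
Consequently $L\partial_iz=\mathcal O$ on $\omega$ for each $i$.

*Step 4: the conformal factor.* We have $\tilde A\approx zA$ and $\tilde\sigma^{-1}\tilde A\approx z^{-1}\sigma^{-1}A$. Both configurations satisfy (2). Hence $A\cdot\nabla z\approx0$ and $\nabla z\wedge\sigma^{-1}A\approx0$ outside $K$. By (12) and Lemma 7, $\nabla z\approx0$ in a neighborhood of $\partial\omega$. Let $\chi\in C_c^\infty(\omega)$ equal $1$ outside a smaller neighborhood.

With $\psi=e^{\lambda x_1}$ and $\lambda$ large, Carleman's estimate [9, Chapter 8] states that
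$$\tau\int e^{2\tau\psi}\big(|w|^2+|\nabla w|^2\big)\le C\int e^{2\tau\psi}|Lw|^2\qquad\big(w\in C_c^\infty(\omega),\ \tau\ge\tau_0\big).$$
Apply it to $w=\chi\partial_iz$ and sum over $i$. Fix $\tau$ so large that the terms from Step 3 are absorbed. We obtain $\|\nabla z\|_{L^2(\omega)}\le\varepsilon$, so $\nabla z\approx 0$. Since $z(x_0)=1$, it follows that $z\approx1$, $\tilde\sigma\approx\sigma$ and $\tilde A\approx A$.

We have proved that $\Delta_0\le C\delta^\mu\Delta_m^{1-\mu}$ for some fixed $\mu$ and $m$. As in [17], interpolation improves the exponent. With $\eta=m/m_0$ we have $\Delta_m\le C\Delta_0^{1-\eta}$, and so
$$\Delta_0\le C\delta^{\mu/(\mu+\eta-\mu\eta)}.$$
The exponent exceeds $\theta$ when $m_0$ is large. ∎

### 3.3. Finitely many electrodes

Let $\sigma$ and $J$ be smooth on $\overline\Omega$ and satisfy Hypothesis 4 there. By Proposition 5(b), this allows every smooth conductivity and an open dense set of currents. Since $A$ is nowhere flat, (UC) shows that $u|_{\partial\Omega}$ is not constant, so $S\not\equiv0$.

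Let $\omega\Subset\Omega$ be a smooth domain that contains a compact set $K\supset\operatorname{supp}J$ and a point where $S\ne0$. Let $v_1,\dots,v_N$ be the lead fields of any placement given by Proposition 3(b) with $\Omega'=\Omega$.

**Theorem 9.** *For each $\theta\in(0,1)$ there is $m_0$, and for each $M$ there is $C$, with the following property. Let $\tilde\sigma,\tilde J,\tilde u,\tilde v_1,\dots,\tilde v_N$ be smooth on $\overline\omega$, with $C^{m_0}$ norms at most $M$. Suppose that $\tilde\sigma\ge M^{-1}I$, $\operatorname{supp}\tilde J\subset K$, and*
$$\nabla\cdot\tilde\sigma\nabla\tilde u=\nabla\cdot\tilde J,\qquad\nabla\cdot\tilde\sigma\nabla\tilde v_j=0\qquad\text{in }\omega .$$
*Put $\tilde H_j=(\beta\tilde\sigma\nabla\tilde u-\tilde J)\cdot\nabla\tilde v_j$. Then there are constants $a,b$ with $a,|b|\in[C^{-1},C]$ such that*
$$\|a\tilde\sigma-\sigma\|_{L^\infty(\omega)}+\|b\tilde J-J\|_{L^2(\omega)}\le C\Big(\sum_{j=1}^N\|\tilde H_j-H_j\|_{L^2(\omega)}\Big)^\theta .$$

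No boundary condition is imposed on $\tilde u$ or on the $\tilde v_j$. They may come from other electrodes and from a different body outside $\omega$.

*Proof.* Apply Theorem 6 with $\tilde A=\beta\tilde\sigma\nabla\tilde u-\tilde J$. Replace $(\tilde\sigma,\tilde J,\tilde u)$ by $(a\tilde\sigma,b\tilde J,b\tilde u/a)$. Then $\tilde\sigma-\sigma$ and $\tilde A-A$ are $O(\delta^\theta)$ uniformly on $\overline\omega$. Integration by parts gives, for $\psi\in H^1(\omega)$,
$$(\beta-1)\int_\omega\sigma\nabla u\cdot\nabla\psi=\int_\omega A\cdot\nabla\psi-\frac1\beta\int_{\partial\omega}\psi\,\nu\cdot A ,$$
and likewise with tildes. Subtract, and take for $\psi$ the function $\tilde u-u$ minus its mean. The trace and Poincaré inequalities give $\|\nabla(\tilde u-u)\|_{L^2(\omega)}\le C\delta^\theta$. The estimate for $J=\beta\sigma\nabla u-A$ follows. ∎

**Corollary 10.** *Let $\sigma$ and $J$ be as above. For almost every placement of $N+1$ electrodes in $\Gamma$, every smooth triple $(\tilde\sigma,\tilde J,\tilde\beta)$ that satisfies (A-2), (A-3) and has the same data at these electrodes obeys $\tilde\beta=\beta$ and $(\tilde\sigma,\tilde J)=c(\sigma,J)$ in $\Omega$, for some $c>0$.*

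*Proof.* By (UC), each level set of $u|_{\partial\Omega}$ lies in countably many hypersurfaces of $\partial\Omega$. So $u(y_0)\ne u(y_1)$ for almost every placement, and $\tilde\beta=\beta$ by Remark 1. Apply Theorem 9 and its proof with $\delta=0$, on domains that exhaust $\Omega$. We find $a\tilde\sigma=\sigma$, $b\tilde J=J$ and $b\tilde A=A$. Then $\nabla\tilde v_j=a\nabla v_j$, so $\tilde H_j=(a/b)H_j$. Hence $a=b$. ∎

### 3.4. Arbitrary currents

For a general current, $A$ may be rough or vanish on open sets, and Theorem 6 applies only near the boundary. To reach the interior we must recover the lead fields themselves from their derivatives along $A$. The following lemma does this.

**Lemma 11.** *Let $u$ and $w$ be smooth solutions of $Lu=Lw=0$ in a collar, with zero conormal derivative on $\partial\Omega$. If $\sigma\nabla u\cdot\nabla w=0$ in the collar, then $u$ or $w$ is constant.*

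*Proof.* Suppose that neither is constant. Among the maximum points of $u|_{\partial\Omega}$, choose a point $x_*$ at which $w$ is largest. Subtract constants so that $u(x_*)=w(x_*)=0$. Use boundary normal coordinates $(x',x_n)$ for the metric $\sigma^{-1}$, where $x'$ are geodesic normal coordinates on $\partial\Omega$ centered at $x_*$.

By (UC), $u$ and $w$ have nonzero leading Taylor terms $U$ and $W$, of degrees $k,l\ge1$. These are harmonic, have zero normal derivative on $x_n=0$, and satisfy $\nabla U\cdot\nabla W=0$. With $U_0=U(\cdot,0)$ we have
$$U=\sum_j\frac{(-1)^jx_n^{2j}}{(2j)!}\,\Delta_{x'}^jU_0 ,$$
and likewise for $W$ and $W_0$. By Pizzetti's formula, in even degree $U(e_n)$ is a nonzero multiple of the spherical mean of $U_0$. In odd degree both vanish. The same applies to $W$.

Now $U_0\le0$ and $U_0\not\equiv0$. Hence $k$ is even and $U(e_n)\ne0$. Since $U$ is even in $x_n$ and has even degree, it is also even in $x'$. Thus $\nabla U(e_n)=kU(e_n)e_n$, and
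$$0=\nabla U(e_n)\cdot\nabla W(e_n)=kl\,U(e_n)W(e_n).$$
So $W_0$ has spherical mean zero, and $m=\max_{|x'|=1}W_0$ is positive. Let $e$ be a unit vector with $W_0(e)=m$.

The field $\sigma\nabla w$ is tangent to $\partial\Omega$, where it is the Riemannian gradient of $w|_{\partial\Omega}$. Its flow preserves $u$. On $\partial\Omega$ put $r=|x'|$ and $\psi(r)=\frac m2r^l(1-\sqrt r)$. By Euler's identity, $\partial_rw=lw/r+O(r^l)$. If $r_0$ is small, then on $\{w\ge\psi(r),\ 0<r\le r_0\}$,
$$\partial_rw\ge\psi'+\tfrac m4r^{l-1/2}-Cr^l>\psi'>0 .$$
Along the flow in this set, $\dot r=\partial_rw>\psi'$ and $\dot w\ge(\partial_rw)^2>\psi'\dot r$. So a trajectory that starts in the set stays in it until it reaches $r=r_0$, which it does in finite time.

The points $e/j$ lie in this set for large $j$. Their exit points accumulate at a point where $u=0$ and $w\ge\psi(r_0)>0$. This contradicts the choice of $x_*$. ∎

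For a diffeomorphism $\Phi$ write
$$\Phi_*\sigma=\frac{\Phi'\sigma\Phi'^{T}}{|\det\Phi'|}\circ\Phi^{-1},\qquad\Phi_*J=\frac{\Phi'J}{|\det\Phi'|}\circ\Phi^{-1}.$$
We use two theorems about conductivities $\sigma,\tilde\sigma\in C^\infty(\overline\Omega)$, $n\ge3$, that have the same Neumann-to-Dirichlet map on $\partial\Omega$.

* If both are scalar, then $\tilde\sigma=\sigma$ [18].
* In general, $\tilde\sigma=\Phi_*\sigma$ for a diffeomorphism $\Phi$ of $\overline\Omega$ that fixes $\partial\Omega$ pointwise. This is [16], or [6, Corollary 1.2(i)], applied to the metric $(\det\sigma)^{1/(n-2)}\sigma^{-1}$.

The second result is available in preprint form and is used only in part (c) below.

**Theorem 12.** *Let $(\sigma,J,\beta)$ and $(\tilde\sigma,\tilde J,\tilde\beta)$ satisfy (A-1)–(A-3) and have the same data on $\Gamma$. Suppose that $u|_\Gamma$ is not constant. Then $\tilde\beta=\beta$, and there is $c>0$ for which the following hold.*

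*(a) The conductivities $\tilde\sigma$ and $c\sigma$ agree in a collar and have the same Neumann-to-Dirichlet map on all of $\partial\Omega$.*

*(b) If both conductivities are scalar and smooth on $\overline\Omega$, then $(\tilde\sigma,\tilde J)=c(\sigma,J)$.*

*(c) If both are smooth on $\overline\Omega$, then $(\tilde\sigma,\tilde J)=c(\Phi_*\sigma,\Phi_*J)$ for a diffeomorphism $\Phi$ of $\overline\Omega$ that fixes $\partial\Omega\cup\operatorname{supp}A$ pointwise. Conversely, every pair of this form has the same data.*

*Proof.* Remark 1 gives $\tilde\beta=\beta$. Take a thin collar, of width $t_0$, in which both conductivities are smooth and both currents vanish. By Propositions 3(b) and 5(a), Theorem 6 applies with $K=\emptyset$ and $\delta=0$ on $\{t<\operatorname{dist}(x,\partial\Omega)<t_0/2\}$, for all small $t$. So in a collar $\tilde\sigma=c\sigma$, and $\tilde A$ is a constant multiple of $A$.

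Divide $(\tilde\sigma,\tilde J)$ by $c$. Then $\nabla\tilde u$ is a constant multiple of $\nabla u$ in the collar. The constant is $1$, because $\tilde u-u$ is constant on $\Gamma$ and $u$ is not. Thus $\tilde A=A$ in the collar.

(a) For smooth $g$ of mean zero let $w_g=\tilde v_g-v_g$. It solves $Lw_g=0$ in the collar and has zero conormal derivative. If $\operatorname{supp}g\subset\Gamma$, equality of the data gives $\beta\sigma\nabla u\cdot\nabla w_g=0$. By Lemma 11, $w_g$ is constant in the collar.

We pass to the full boundary by unique continuation, in the spirit of [2]. For arbitrary $g'$, the symmetry of the Neumann-to-Dirichlet maps gives
$$\int_{\partial\Omega}g\,w_{g'}=\int_{\partial\Omega}g'\,w_g=0$$
for all $g$ of mean zero supported in $\Gamma$. So $w_{g'}$ is constant on $\Gamma$, and by (UC) on $\partial\Omega$.

(b), (c) By the theorems quoted above, $\tilde\sigma=\Phi_*\sigma$, with $\Phi$ the identity in case (b). The lead fields satisfy $\tilde v=v\circ\Phi^{-1}$ up to constants. Hence, for almost every $x$,
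$$A(x)\cdot\nabla v(x)=\big((\Phi^{-1})'(x)\tilde A(x)\big)\cdot\nabla v(\Phi^{-1}(x)).$$
This holds for a countable dense set of electrodes in $\Gamma$, and so by continuity for all of them. Apply Proposition 3(a). Where $\Phi(x)\ne x$ it gives $A=\tilde A=0$ almost everywhere. On the fixed set of $\Phi$ we have $\Phi'=I$ almost everywhere, and it gives $\tilde A=A$.

Thus $\Phi$ fixes $\operatorname{supp}A$, and $\tilde A=A=\Phi_*A$. The field (1) of the pair $(\Phi_*\sigma,\Phi_*J)$ is $\Phi_*A$. So $\tilde J=\Phi_*J$ by Remark 1. Conversely, a diffeomorphism as in (c) preserves $u|_{\partial\Omega}$ and every functional $A\cdot\nabla v$, and therefore preserves the data. ∎

## 4. An Example with a Silent Current

A current is *silent* if its unmodulated boundary voltage is constant. By (UC), these are exactly the currents excluded from Theorem 12. The exclusion is necessary. Like the counterexamples for disjoint data in [7], the following one rests on separation of variables.

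**Proposition 13.** *On a ball there are smooth scalar conductivities, not constant multiples of each other, and nonzero smooth silent currents, that give the same data on a nonempty open part of the boundary.*

*Proof.* We work first in the half-space $\{x_n>0\}$, with $r=|x|$. Let $\gamma(r)$ be smooth and positive, equal to $1$ for $r\le2$ and to $r^{4-2n}$ for $r\ge3$. Let $J\ne0$ be smooth, divergence-free and compactly supported in $\{x_n>0,\ r<1\}$. Put
$$\tilde\gamma(r)=2^{2n-4}\gamma(2r),\qquad\tilde J=2^{n-2}J .$$
The two conductivities agree for $r\ge3$ and differ for $r\le1$.

The inversion $y=(x+e_n)/|x+e_n|^2$ maps the half-space onto a ball. It pushes both conductivities forward to smooth scalar ones, equal to $|y-e_n|^{4-2n}$ near $y=0$. So it suffices to compare bounded solutions in the half-space, for an arbitrary smooth modulation $p$.

Both currents are silent, and $\nabla\cdot\gamma\nabla u_p=\nabla\cdot(pJ)$. Reflect evenly and expand in spherical harmonics. The mode of degree zero carries no flux, so it is constant outside the source.

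In degree $l\ge1$, let $f(r)$ solve the homogeneous radial equation and equal $r^{-l}$ for $r\ge3$. This is the only solution bounded at infinity, up to a factor. For $r\le2$ we have $f=ar^{2-n-l}+br^l$, and $a\ne0$ by the maximum principle. Just outside the source, a mode of $u_p$ equals $mr^{2-n-l}$ plus a multiple of $r^l$, where $m$ is a multipole moment of $\nabla\cdot(pJ)$. For $r\ge3$ this mode is therefore $(m/a)r^{-l}$.

For the second pair, $f$ is replaced by $2^lf(2r)$, so $a$ becomes $2^{2-n}a$. The moment becomes $2^{n-2}m/2^{2n-4}=2^{2-n}m$. The ratio is unchanged. Hence $\tilde u_p-u_p$ is constant for $r\ge3$, for every $p$. ∎

## 5. Discussion

The assumption of a known conductivity in the acousto-electric inverse source problem can be removed. One non-silent internal current, observed under modulation on any open part of the boundary, carries all the information of a complete impedance tomography experiment, up to scale. For generic currents it carries more. Finitely many electrodes then determine an anisotropic conductivity with no change of variables, and with nearly Lipschitz stability in the interior.

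Several limitations remain. The stability constants depend on the true medium, current and electrodes, and the estimate requires a priori bounds on many derivatives. We have not tried to minimize the number of electrodes, and we have not tested a numerical method. As in [11], the acoustic field is taken as known and $\beta$ as constant. The argument needs $n\ge3$, since the shear vanishes identically in the plane. Finally, Proposition 13 uses partial data, and we do not know whether a nonzero silent current determines the conductivity from data on the whole boundary.
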